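\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parskip=4pt

\title{A direct proof of positivity in weighted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Larson proved that the equivariant Schubert structure constants of a
weighted flag variety are nonnegative combinations of square-free monomials in
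negative weighted roots, taken at points of prescribed Bruhat intervals. We prove
their theorem by one dimension count and one induction on a set of roots. The
argument does not use positivity for non-weighted flag varieties, which is
obtained as a special case. It also needs no Chevalley formula and no formula for
restrictions to fixed points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

The weighted flag varieties of Grojnowski, Corti and Reid \cite{CR} are related to
flag varieties as weighted projective spaces are to projective space. They are
orbifolds with a torus action and a Schubert stratification. For an ordinary flag
variety, Graham \cite{Gr} showed that the equivariant Schubert structure constants
are polynomials with nonnegative coefficients in roots of one sign. Abe and
Matsumura \cite{AM} found an analogue for weighted Grassmannians, and Graham and
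Larson \cite{GL} proved a sharper statement for every weighted flag variety. The
purpose of this paper is to give a short and direct proof of the theorem of Graham
and Larson.

We keep the notation of \cite{GL}. Let $H\subset B\subset P\subset G$ be a maximal
torus, a Borel subgroup and a parabolic subgroup of a connected complex reductive
group. The roots of $B$ are positive, and $\Phi^-$ is the set of negative roots. We
represent the cosets in $W/W_P$ by their longest elements; these form a set $W^P$,
with the Bruhat order. Let $\lambda$ be a dominant weight which extends to a
character of $P$, let $Q\subset P$ be the kernel of this character, and put
$Z=G/Q$. Let $\chi$ be a nonzero cocharacter of $H$, with image $S$, and let
$\gcd(\chi)$ be the largest integer dividing $\chi$. Then $S\cong\C^\times$ acts on
the line $\C_\mu$ of weight $\mu$ with exponent
$a_\mu=\gcd(\chi)^{-1}\mu\cdot\chi$. It is assumed throughout that
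\[
a_x:=a_{x\lambda}>0\qquad\text{for all }x\in W^P.
\]
The \emph{weighted flag variety} is $X=S\backslash Z$, with its action of $T=H/S$.
The closure of the image of $BwP/Q$ in $X$ is the weighted Schubert variety $X_w$.
The Poincar\'e dual classes $\delta_{X_w}$, for $w\in W^P$, are a basis of
$H_T^*(X)$ over $H_T^*=H_T^*(pt)$.

For a root $\nu$ and $x\in W^P$, the \emph{weighted root} $\nu(x)$ is defined by
\begin{equation}\label{e:root}
a_x\,\nu=\gcd(a_x,a_\nu)\,\nu(x)+a_\nu\,x\lambda .
\end{equation}
It is orthogonal to $\chi$, so it is a character of $T$ and an element of $H^2_T$.
Finally, let
\[
\cS(u,v;w)=\{x\in W^P\mid w\le x,\ x\le u,\ x\le v\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{t:main}
Let $\lambda$ be dominant and $\chi$ antidominant, and define $c_{uv}^w\in H_T^*$ by
\begin{equation}\label{e:main}
\delta_{X_u}\delta_{X_v}=\sum_{w\in W^P}c_{uv}^w\,\delta_{X_w}.
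\end{equation}
Then $c_{uv}^w$ is a linear combination, with nonnegative rational coefficients, of
products $\nu_1(x_1)\cdots\nu_k(x_k)$ in which $\nu_1,\dots,\nu_k$ are distinct
negative roots and $x_1,\dots,x_k\in\cS(u,v;w)$.
\end{theorem}

The proof in \cite{GL} transfers the problem to $G/P$. It starts from the
square-free form of Graham's theorem (\cite{Gr}, \cite[Cor.~19.4.7]{AF}), controls
the Bruhat intervals by restricting to fixed points, and then rewrites the
coefficients recursively with a consequence of the equivariant Chevalley formula.

We use none of these results. Let $\fn^-$ be the sum of the negative root spaces,
and let $Z_u$ and $Z^w$ be the Schubert and opposite Schubert varieties in $Z$. A
dimension count shows that $c_{uv}^w$ is, up to a positive factor, the integral of
an effective cycle supported on
\[
\{(\xi,z)\in\fn^-\times Z\mid z\in Z_u\cap Z^w,\ \exp(\xi)z\in Z_v\}.
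\]
The Pl\"ucker coordinates $p_x$ with $x\in\cS(u,v;w)$ have no common zero on this
set. We evaluate the integral by removing the coordinates $\xi_\nu$ of $\fn^-$ one
at a time. If $\xi_\nu$ is not identically zero on a component of the cycle, we cut
the component by $\xi_\nu=0$. Otherwise the component acquires a factor $\nu$. By
\eqref{e:root} this factor splits into a weighted root $\nu(x)$ and a multiple of
$x\lambda$, and multiplying by $x\lambda$ amounts to cutting by $p_x=0$. Each root
is removed only once, which is why the monomials are square-free.

Several ingredients come from earlier work. The dimension count is Kleiman's
\cite{Kl}. Its use for equivariant positivity is due to Anderson \cite{An} (see
also \cite{AGM} and \cite[Ch.~19]{AF}), who translates by a general element of a
group acting on a mixed space; here we keep the whole family of translates. The
alternative of cutting by a hyperplane or multiplying by its weight is the standard
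recursion for multidegrees, which go back to Joseph \cite{Jo}; see
\cite[\S1.5]{KZ} and \cite[\S1.7]{KM}. In non-weighted Schubert calculus of type
$A$, multidegrees are used to obtain products of distinct roots in
\cite[\S B.1.8]{ZHYMK}, and we claim no novelty for the non-weighted case. The idea
of splitting $\nu$ by \eqref{e:root} is taken from \cite{GL}. What we add is the
observation that the term $x\lambda$ is absorbed by the multidegree recursion
itself, on arbitrary invariant subvarieties, and that $x$ can always be chosen in
$\cS(u,v;w)$.

Sections \ref{s:coh} and \ref{s:flag} contain the background, with proofs of the
facts about $X$ that we need, so that no result of \cite{GL} is assumed. The proof
of Theorem \ref{t:main} is in Section \ref{s:calc}.

\section{Equivariant cohomology and classes of subvarieties}\label{s:coh}

This section recalls standard facts; general references are \cite{AF} and
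\cite{Br}. Cohomology and Borel--Moore homology have coefficients in $\Q$. The
theorem for any other field of characteristic zero follows by extending scalars.
Subvarieties are closed, irreducible and nonempty. Since $H$ is connected, the
components of an $H$-invariant closed set are $H$-invariant. An invariant
subvariety $M$ of a smooth, or rationally smooth, variety has an equivariant
Poincar\'e dual class $\delta_M$, which lifts canonically to cohomology with
supports in $M$.

We need the positivity of multiplicities in a proper intersection, in the following
form. It is \cite[\S7.1 and Cor.~19.2]{Fu}, applied to the graph of the map induced
by $f$ on finite-dimensional mixed spaces.

\begin{lemma}\label{l:pull}
Let $f\colon A\to A'$ be an equivariant morphism of smooth irreducible
$H$-varieties, and let $M\subset A'$ be an invariant subvariety of codimension $c$.
Suppose that the components $M_i$ of $f^{-1}(M)$ have codimension at least $c$.
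Then they have codimension exactly $c$, and $f^*\delta_M=\sum m_i\delta_{M_i}$ with
positive integers $m_i$. (The sum is zero if $f^{-1}(M)$ is empty.)
\end{lemma}

If $V$ is a representation of $H$, we identify $H_H^*(V\times A)$ with $H_H^*(A)$
by restriction to $0\times A$. A character $\mu$ is identified with
$c_1^H(\C_\mu)\in H_H^2$. Thus, for an invariant subvariety $M$ of a smooth variety
$A$, the class of $0\times M$ in $\C_\mu\times A$ is
\begin{equation}\label{e:zero}
\delta_{0\times M}=\mu\,\delta_M .
\end{equation}
Let $p\colon A\to\C_\mu$ be an equivariant morphism which is not identically zero
on $M$. Lemma~\ref{l:pull}, applied to $(p,\mathrm{id})\colon A\to\C_\mu\times A$
and $0\times M$, gives
\begin{equation}\label{e:cut}
\mu\,\delta_M=\sum m_i\,\delta_{M_i},\qquad m_i>0,
\end{equation}
where the $M_i$ are the components of $M\cap p^{-1}(0)$.

\section{Weighted flag varieties}\label{s:flag}

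In this section we describe the charts and cells of $X$, and define an integral on
$H_H^*(Z)$, which lets us work on the smooth variety $Z$ afterwards. The material
is known (see \cite{CR}, \cite{AM}, \cite{GL}). Write $\pi\colon Z\to X$ for the
quotient map, $B^-=HN^-$ for the opposite Borel subgroup, and $U^-$ for the
unipotent radical of the parabolic subgroup opposite to $P$.

\subsection{Pl\"ucker coordinates and an open covering}\label{ss:charts}

Let $v_\lambda$ be a highest weight vector in the irreducible representation
$V_\lambda$, and fix a representative in $G$ of each $x\in W^P$. The weight space
of weight $x\lambda$ is spanned by $xv_\lambda$. Let $p_x(gQ)$ be the coefficient
of $xv_\lambda$ in the weight decomposition of $gv_\lambda$. This defines an
$H$-equivariant morphism
\[
p_x\colon Z\to\C_{x\lambda}.
\]
The open sets $U_x=xU^-P/Q$ cover $Z$. Since $p_x(xupQ)=\lambda(p)$ for $u\in U^-$
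and $p\in P$, the function $p_x$ has no zero on $U_x$.

Let $A_x\cong U^-$ be the affine space $\{z\in U_x\mid p_x(z)=1\}$. As $a_x>0$, the
group $S$ acts transitively on $\C_{x\lambda}\smallsetminus 0$, with a finite
stabilizer $F_x$. Hence
\begin{equation}\label{e:chart}
U_x\cong S\times^{F_x}A_x,\qquad \pi(U_x)\cong F_x\backslash A_x ,
\end{equation}
and $X$ is rationally smooth. The map
$(p_x)_x\colon Z\to\C^{W^P}\smallsetminus0$ is proper, because it is a map of
principal $\C^\times$-bundles over $G/P\to\bP(\C^{W^P})$. The group $S$ acts on the
target with positive exponents, hence properly and with compact quotient. The same
is therefore true of its action on $Z$, so the variety $X$ is complete.

\subsection{Weighted Schubert varieties}\label{ss:cells}

Let $\Omega_x=BxP/Q$ and $\Omega^x=B^-xP/Q$, with closures $Z_x$ and $Z^x$. These
are the preimages of the Schubert cells and varieties of $G/P$, and of their
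opposites. The Bruhat decomposition gives the following facts. Each of the families
$\{\Omega_x\}$ and $\{\Omega^x\}$ partitions $Z$, and
\begin{equation}\label{e:bruhat}
Z_u=\bigsqcup_{x\le u}\Omega_x,\qquad Z^w=\bigsqcup_{x\ge w}\Omega^x,\qquad
Z_u\cap Z^w\ne\emptyset\iff w\le u .
\end{equation}
Moreover $\codim Z^w=\dim Z_w-1$. Both $\Omega_x$ and $\Omega^x$ lie in $U_x$, so
$p_x$ has no zero on either of them.

By \eqref{e:chart}, $\pi(\Omega_x)$ is the quotient of the affine space
$A_x\cap\Omega_x$ by a finite group. Its equivariant Borel--Moore homology is
therefore freely generated over $H_T^*$ by its fundamental class. The long exact
sequences of this paving and Poincar\'e duality show that the classes of the
varieties $X_x=\pi(Z_x)$ are a basis of $H^*_T(X)$, as stated in the introduction.

\subsection{Integration}\label{ss:int}

The next lemma is a weak form of \cite[Proposition 2.7]{GL}; see also
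\cite[Lemma 3.3]{AM}. We need only the sign of the constant $q_M$.

\begin{lemma}\label{l:compare}
The pullback $\pi^*\colon H_T^*(X)\to H_H^*(Z)$ is an isomorphism of
$H_T^*$-algebras. If $M\subset Z$ is an $H$-invariant subvariety, then
$\pi^*\delta_{\pi(M)}=q_M\delta_M$ for a rational number $q_M>0$.
\end{lemma}

\begin{proof}
For a proper action with finite stabilizers, the rational equivariant cohomology is
the cohomology of the quotient \cite[\S1, Remark 2]{Br}. Choosing a splitting
$H\cong S\times T$ and applying this to the action of $S$ on $E_T\times^TZ$ gives
the first statement.

Let $c=\codim M$. As a class with supports, $\pi^*\delta_{\pi(M)}$ lies in
\[
H_H^{2c}(Z,Z\smallsetminus M)\cong H^{2c}(Z,Z\smallsetminus M)=\Q\,\delta_M .
\]
So it equals $q_M\delta_M$, and $q_M$ can be computed non-equivariantly on any
$U_x$ which meets $M$. Since $S\times A_x\to U_x$ is an \'etale covering and $M$ is
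$S$-invariant, $M\cap A_x$ is nonempty, reduced and of pure codimension $c$ in
$A_x$, and its class is the restriction of $\delta_M$. The projection formula for
the finite map $g\colon A_x\to\pi(U_x)$ gives
\[
q_M\,g_*[M\cap A_x]=\delta_{\pi(M)}\cap g_*[A_x]=\deg(g)\,[\pi(M\cap U_x)]
\]
in the top Borel--Moore homology of $\pi(M\cap U_x)$. As $g_*[M\cap A_x]$ is a
positive multiple of $[\pi(M\cap U_x)]$, we get $q_M>0$.
\end{proof}

Since $X$ is complete, we may define an $H_T^*$-linear map
\[
\textstyle\int\colon H_H^*(Z)\to H_T^*
\]
by sending $\pi^*\alpha$ to the pushforward of $\alpha\cap[X]$ to a point. Note
that it is not $H_H^*$-linear. For an $H$-invariant subvariety $M\subset Z$,
\begin{equation}\label{e:int}
\textstyle\int\delta_M\in\Q_{>0}\ \text{ if }\dim M=1,\qquad
\int\delta_M=0\ \text{ if }\dim M>1 .
\end{equation}
Indeed, in the first case $\pi(M)$ is a point and the integral is $q_M^{-1}$. In
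the second case the integral has negative degree.

\section{Weighted Schubert calculus}\label{s:calc}

In this section we express the structure constants as integrals of effective cycles
in $\fn^-\times Z$, and then show that such integrals are positive. The torus $H$
acts on $\fn^-$ by the adjoint action, so $\exp\colon\fn^-\to N^-$ is an
equivariant isomorphism of varieties.

\subsection{Structure constants}\label{ss:structure}

For an $H$-invariant subvariety $M\subset Z$ and $v\in W^P$, put
\[
\Gamma(M,v)=\{(\xi,z)\in\fn^-\times M\mid \exp(\xi)z\in Z_v\}.
\]

\begin{lemma}\label{l:move}
The components $\Gamma_i$ of $\Gamma(M,v)$ have codimension $\codim M+\codim Z_v$
in $\fn^-\times Z$, and $\delta_M\delta_{Z_v}=\sum m_i\delta_{\Gamma_i}$ with
positive integers $m_i$.
\end{lemma}

\begin{proof}
Fix $z\in Z$. Since $G$ acts transitively on $Z$, the set
$D=\{g\in G\mid gz\in Z_v\}$ has pure codimension $\codim Z_v$ in $G$. It is stable
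under left multiplication by $B$, so it meets the open set $BN^-\cong B\times N^-$
in $B\times(D\cap N^-)$. Hence every nonempty fiber of $\Gamma(M,v)\to M$ has
codimension $\codim Z_v$ in $\fn^-$, and $\Gamma(M,v)$ has codimension at least
$\codim M+\codim Z_v$.

Now apply Lemma \ref{l:pull} to $M\times Z_v$ and the equivariant map
$f\colon\fn^-\times Z\to Z\times Z$ given by $f(\xi,z)=(z,\exp(\xi)z)$. On
$0\times Z$ this map is the diagonal, so
$f^*\delta_{M\times Z_v}=\delta_M\delta_{Z_v}$.
\end{proof}

The usual duality between the two families of Schubert varieties follows. Since
$Z^w$ is $N^-$-invariant, $(\xi,z)\mapsto(\xi,\exp(\xi)z)$ identifies
$\Gamma(Z^w,u)$ with $\fn^-\times(Z_u\cap Z^w)$. So $Z_u$ and $Z^w$ meet properly,
and Lemma \ref{l:pull} for the diagonal gives
\begin{equation}\label{e:rich}
\delta_{Z_u}\delta_{Z^w}=\sum n_j\,\delta_{R_j},\qquad n_j>0,
\end{equation}
where the $R_j$ are the components of $Z_u\cap Z^w$. There are such components
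exactly when $w\le u$. Their dimension is $\dim Z_u-\dim Z_w+1$, which is $1$
exactly when $u=w$. By \eqref{e:int}, $\int\delta_{Z_u}\delta_{Z^w}$ is a positive
rational number if $u=w$, and is zero otherwise.

Apply $\pi^*$ to \eqref{e:main}, multiply by $\delta_{Z^w}$, and integrate. By
Lemma \ref{l:compare} and this duality,
\begin{equation}\label{e:triple}
c_{uv}^w\ \text{ is a positive rational multiple of }\
\textstyle\int\delta_{Z_u}\delta_{Z^w}\delta_{Z_v}.
\end{equation}

\subsection{Positivity}\label{ss:pos}

Assume now that $\chi$ is antidominant, so that $a_\nu\ge0$ for $\nu\in\Phi^-$. For
$I\subset\Phi^-$, let $\fn_I\subset\fn^-$ be the sum of the corresponding root
spaces. For $\cS\subset W^P$, let $\cC(I,\cS)\subset H_T^*$ be the set of
nonnegative rational combinations of products $\nu_1(x_1)\cdots\nu_k(x_k)$, where
$k\ge0$, the $\nu_i$ are distinct elements of $I$, and the $x_i$ lie in $\cS$. We
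regard each $p_x$ as a function on $\fn_I\times Z$.

\begin{proposition}\label{p:key}
Let $\Gamma\subset\fn_I\times Z$ be an $H$-invariant subvariety on which the
functions $p_x$, $x\in\cS$, have no common zero. Then
$\int\delta_\Gamma\in\cC(I,\cS)$.
\end{proposition}

\begin{proof}
The hypothesis is inherited by invariant subvarieties of $\Gamma$. We use induction
on $|I|$, the case $I=\emptyset$ being \eqref{e:int}. Write $I=J\sqcup\{\nu\}$, so
that $\fn_I=\C_\nu\times\fn_J$.

Suppose that $\Gamma$ is not contained in the hypersurface $\fn_J\times Z$. By
Lemma \ref{l:pull}, the restriction of $\delta_\Gamma$ to this hypersurface is a
nonnegative combination of the classes of the components of
$\Gamma\cap(\fn_J\times Z)$. By induction,
$\int\delta_\Gamma\in\cC(J,\cS)\subset\cC(I,\cS)$.

Suppose instead that $\Gamma\subset\fn_J\times Z$, and let $\delta'_\Gamma$ be its
class in $\fn_J\times Z$. Then $\delta_\Gamma=\nu\,\delta'_\Gamma$ by
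\eqref{e:zero}. Choose $x\in\cS$ such that $p_x$ is not identically zero on
$\Gamma$. By \eqref{e:root},
\[
a_x\int\delta_\Gamma=\gcd(a_x,a_\nu)\,\nu(x)\int\delta'_\Gamma
\;+\;a_\nu\int(x\lambda)\,\delta'_\Gamma .
\]
By \eqref{e:cut} for $p=p_x$, the class $(x\lambda)\delta'_\Gamma$ is a nonnegative
combination of classes in $\fn_J\times Z$ of invariant subvarieties of $\Gamma$. By
induction, both integrals on the right lie in $\cC(J,\cS)$. Since $a_x>0$,
$a_\nu\ge0$ and $\nu\notin J$, we conclude that $\int\delta_\Gamma\in\cC(I,\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:triple}, \eqref{e:rich} and Lemma \ref{l:move}, $c_{uv}^w$ is a
nonnegative rational combination of integrals $\int\delta_\Gamma$, where $\Gamma$
is a component of $\Gamma(R,v)$ and $R$ is a component of $Z_u\cap Z^w$.

Let $(\xi,z)$ be a point of such a $\Gamma$, and let $\Omega^x$ be the opposite
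cell containing $z$. Then $p_x(z)\ne0$. Since $z\in Z_u\cap Z^w$, we have
$w\le x\le u$ by \eqref{e:bruhat}. Since $\Omega^x$ is $N^-$-invariant, it also
contains the point $\exp(\xi)z$ of $Z_v$, so $x\le v$. Thus the functions $p_x$
with $x\in\cS(u,v;w)$ have no common zero on $\Gamma$. Proposition \ref{p:key} now
gives $c_{uv}^w\in\cC(\Phi^-,\cS(u,v;w))$, which is the theorem.
\end{proof}

\begin{remark}
Take $G=G'\times\C^\times$ and $P=P'\times\C^\times$. Let $\lambda$ be the
projection to $\C^\times$ and $\chi$ the inclusion of $\C^\times$. Then $X=G'/P'$
and $\nu(x)=\nu$. So the argument includes a proof of non-weighted positivity in
its square-free form. The only additional step in the induction for general weights
is the treatment of the term containing $a_\nu$.
\end{remark}

\begin{remark}
The argument also gives the result of \cite[Theorem 4.12]{GL} on classes of
subvarieties. Suppose that $\chi$ is dominant, and let $M\subset Z$ be an
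$H$-invariant subvariety. As in \eqref{e:triple}, the coefficient of $\delta_{X_w}$
in $\delta_{\pi(M)}$ is a positive multiple of $\int\delta_M\delta_{Z^w}$. The
proofs of Lemma \ref{l:move} and Proposition \ref{p:key} are unchanged if $B$ and
$B^-$ are exchanged, with $Z^w$ in place of $Z_v$ and positive roots in place of
negative ones. Since $p_x$ has no zero on $\Omega_x$, the coefficient is a
nonnegative combination of products $\mu_1(x_1)\cdots\mu_k(x_k)$ with distinct
positive roots $\mu_i$. Moreover, one may take each $x_i$ such that $x_i\ge w$ and
$\Omega_{x_i}$ meets $M$.
\end{remark}

\section{An example}\label{s:example}

We follow the proof for a weighted projective plane. Let $G=GL_3$, let
$t_0,t_1,t_2$ be the standard characters of the diagonal torus, and take
$\lambda=t_0$ and $\chi=(a_0,a_1,a_2)$, where $0<a_0\le a_1\le a_2$ and
$\gcd(\chi)=1$. With $P$ the stabilizer of the first coordinate axis, we have
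$Z=\C^3\smallsetminus0$. We identify $W^P$ with $\{0,1,2\}$, and $p_i$ with the
coordinate $z_i$. Then $Z_1=\{z_2=0\}$ and $Z_0=\{z_1=z_2=0\}$.

The class $\delta_{Z_1}^2$ is represented by $\Gamma(Z_1,1)$, which has the
equations
\[
z_2=0,\qquad(\xi_{20}+\tfrac12\xi_{21}\xi_{10})z_0+\xi_{21}z_1=0 .
\]
Cutting by $\xi_{10}=0$ and then by $\xi_{20}=0$ leaves $z_2=\xi_{21}z_1=0$, with
two reduced components. The component $z_2=z_1=0$ contributes $\delta_{Z_0}$. The
component $z_2=\xi_{21}=0$ lies in the last hyperplane and contributes
$\nu\,\delta_{Z_1}$, where $\nu=t_2-t_1$. Choose $x=1$. Equation \eqref{e:root}
reads
\[
\nu=\Big(t_2-\frac{a_2}{a_1}t_1\Big)+\frac{a_2-a_1}{a_1}\,t_1,
\]
where the first summand is a positive multiple of $\nu(1)$. Cutting by $z_1=0$
gives $t_1\delta_{Z_1}=\delta_{Z_0}$. Altogether,
\[
\delta_{Z_1}^2=\Big(t_2-\frac{a_2}{a_1}t_1\Big)\delta_{Z_1}
+\frac{a_2}{a_1}\,\delta_{Z_0},
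\]
in agreement with $\delta_{Z_1}=t_2$ and $\delta_{Z_0}=t_1t_2$.

\end{document}
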